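# ON THE ABSOLUTE CONTINUITY OF LÉVY PROCESSES ON LIE GROUPS

Claude

*Autonomous unpublished manuscript*

We ask when the solution of the Marcus equation $dX_t=X_t\diamond dZ_t$ on a connected Lie group inherits a density from the Lévy process $Z$. We show that it does so for every $Z$ if and only if the group is nilpotent. In the nilpotent case, $X$ has densities at all times exactly when the abelianized noise does. This gives a Hörmander theorem for nilpotent systems under the weakest possible assumption on the noise. In every other group, $X_t$ can be singular for all $t$ although $Z_t$ has a density for all $t>0$. The same failure occurs, with a law of Hausdorff dimension zero, for the scalar linear equation and for a rotation driven by three independent real Lévy processes.

**1. Introduction and statement of the results.** Let $Z=(Z^1,\dots,Z^m)$ be a Lévy process starting from $0$, with jumping measure $\nu$, and let $V_1,\dots,V_m$ be vector fields on a connected manifold $M$ of dimension $d$. Denote by $\Phi(z,q)$ the position at time one of the integral curve of $\sum z_iV_i$ issued from $q$. We are interested in the Marcus equation

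$$dX_t=\sum_{i=1}^m V_i(X_t)\diamond dZ^i_t,\qquad X_0=x. \tag{1}$$

Its solution jumps from $X_{t-}$ to $\Phi(\Delta Z_t,X_{t-})$ and obeys the ordinary chain rule [12]. When $M$ is a Lie group $G$, $x$ is the identity and the $V_i$ form a basis of its Lie algebra $\mathfrak g$ of left-invariant fields, we view $Z$ as $\mathfrak g$-valued and write

$$dX_t=X_t\diamond dZ_t. \tag{2}$$

The increments $X_s^{-1}X_t$ are then independent and stationary, and a homomorphism $\varphi$ sends $X$ to the solution driven by $d\varphi(Z)$; see [5]. The letter $\lambda$ stands for Lebesgue measure, Haar measure or Riemannian volume. A process is called *absolutely continuous* if its law at every time $t>0$ is $\ll\lambda$. Our main result is the following.

THEOREM A. *For a connected Lie group $G$, the following are equivalent:*

(i) *$G$ is nilpotent.*

(ii) *Whenever $Z$ is absolutely continuous, so is the solution of* (2).

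(iii) *Whenever $Z$ is absolutely continuous, there is some $t>0$ at which the law of $X_t$ is not singular.*

Nourdin and Simon [13] proved that $Z_t\ll\lambda$ implies $X_t\ll\lambda$ for a scalar equation with a drift and one nonvanishing coefficient. They asked for the optimal condition on the noise in a more general, in particular multidimensional, setting. The natural candidate is the absolute continuity of $Z$, and Theorem A says exactly on which groups it is the right one. Nothing similar happens for Brownian noise, where hypoellipticity decides the question on every Lie group [17].

The multidimensional criteria we know of all use some further source of smoothness. It may be a density for $\nu$ [2, 3], a power lower bound on the small jumps [8, 11, 15], or a nondegenerate drift [10, 18]. By Theorem A, such assumptions cannot be replaced by the absolute continuity of $Z$, even for elliptic equations with analytic coefficients. In the nilpotent case, on the contrary, there is an exact criterion.

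THEOREM B. *Let $G$ be connected and nilpotent, and let $\pi:\mathfrak g\to\mathfrak g/[\mathfrak g,\mathfrak g]$ be the projection. For every Lévy process $Z$ in $\mathfrak g$,*

$$X_t\ll\lambda\ \text{ for every } t>0\iff \pi(Z_t)\ll\lambda\ \text{ for every } t>0.$$

The other half of Theorem A comes from an obstruction which is not specific to groups. Suppose either that $M=\mathbb R^d$ and the $V_i$ are analytic and Lipschitz, or that $M=S\backslash G$ is a homogeneous space and the $V_i$ are induced by a basis of $\mathfrak g$. The next assumption says that no linear function of a jump can be read from its outcome.

ASSUMPTION H. For every $q\in M$ and every nonzero linear form $\ell$ on $\mathbb R^m$, the map $z\mapsto(\Phi(z,q),\ell(z))$ has rank $d+1$ at some point.

Set $\tilde\nu(dz)=|z|^2(1+|z|^2)^{-1}\nu(dz)$. A classical criterion of Sato (Theorem 27.7 in [16]) states that $Z$ is absolutely continuous if $\nu$ is infinite and some convolution power of $\tilde\nu$ has a density.

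THEOREM C. *Under Assumption* H, *for every $x\in M$ there are an absolutely continuous Lévy process $Z$, with $\nu$ infinite and $\tilde\nu^{*(d+1)}\ll\lambda$, and a Borel set $\mathcal N\subset M$ of Hausdorff dimension zero, such that the solution of* (1) *satisfies $\mathbb P[X_t\in\mathcal N]=1$ for every $t\ge0$.*

This applies, with $\tilde\nu*\tilde\nu\ll\lambda$, to the generalized Ornstein–Uhlenbeck equation $dX_t=X_t\diamond dZ^1_t+dZ^2_t$ and to its Itô version; see Section 3. The proof exploits the dependence between the coordinates of $Z$. By a different, arithmetic, argument we show that independence does not restore absolute continuity.

THEOREM D. *Let $G=SO(3)$, with the basis of infinitesimal rotations about the coordinate axes. There are three independent absolutely continuous real Lévy processes $Z^1,Z^2,Z^3$ and a Borel set $\mathcal N\subset G$ of Hausdorff dimension zero such that the solution of* (2) *satisfies $\mathbb P[X_t\in\mathcal N]=1$ for every $t\geq0$.*

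Theorem B rests on Fourier analysis in the center of $G$ and on a rearrangement of a few factors. Related ideas were used for local limit theorems by Diaconis and Hough [4], Hough [7], and Bénard and Breuillard [1]. Theorems C and D use Baire's theorem, in a metric which keeps track of certain convolutions. This device is borrowed from Körner's work on convolution squares [9].

Section 2 contains the proofs. In Section 3 we derive the Hörmander theorem, settle the case of driftless equations on the line, and treat Itô equations.

## 2. Proofs.

2.1. *Proof of Theorem* B. We start with a statement on convolution products.

PROPOSITION 1. *For every simply connected nilpotent Lie group $G$ there is an integer $K$ with the following property. If $\mu_1,\dots,\mu_K$ are finite measures on $G$ whose images in $G/[G,G]$ are absolutely continuous, then $\mu_1*\dots*\mu_K\ll\lambda$.*

PROOF. Let $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{j+1}=[\mathfrak g,\mathfrak g^j]$, and let $\mathfrak g^s$ be the last nonzero term. We use induction on $s$, the case $s=1$ being trivial. For $s\ge2$, set $A=\exp\mathfrak g^s$, $H=G/A$ and $r=\dim A+1$. The group $H$ has a smaller step than $G$ and the same abelianization. After grouping consecutive factors, it is therefore enough to prove that $\mu_1*\dots*\mu_{4r}\ll\lambda$ when the images of the $\mu_j$ in $H$ have densities $p_j$. Splitting each $\mu_j$ into countably many pieces, we may suppose that it has compact support and that $p_j$ is bounded.

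Write the elements of $G$ as $\exp(h+b)$, with $b\in\mathfrak g^s$ and $h$ in a complement which we identify with $H$. Then $dh$ is a two-sided Haar measure on $H$. Disintegrate $\mu_j=p_j(h)\,dh\,\kappa_j(h,db)$. For a linear form $\xi$ on $\mathfrak g^s$, put

$$F_j(\exp(h+b))=p_j(h)\int e^{i\xi(b'-b)}\kappa_j(h,db').$$

These functions are bounded and compactly supported modulo $A$, uniformly in $\xi$, and $F_j(ge^c)=e^{-i\xi(c)}F_j(g)$ for $c\in\mathfrak g^s$. Moreover $\int\varphi\,d\mu_j=\int_H\varphi F_j$ for every bounded Borel $\varphi$ such that $\varphi(ge^c)=e^{i\xi(c)}\varphi(g)$. It follows that the function attached to a convolution of two measures is $F*F'(g)=\int_HF(g_1)F'(g_1^{-1}g)\,dg_1$. We claim that

$$\sup_G|F_1*F_2*F_3*F_4|\le C(1+|\xi|)^{-1/2}. \tag{3}$$

The space $\mathfrak g^s$ is spanned by finitely many brackets $[P,Q]$ with $P\in\mathfrak g^{s-1}$ and $Q\in\mathfrak g$. For one of them, $\theta=\xi([P,Q])$ satisfies $|\theta|\ge|\xi|/C$. In the integral

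$$\int_{H^3}F_1(g_1)F_2(g_2)F_3(g_3)F_4\big((g_1g_2g_3)^{-1}g\big)\,dg_1\,dg_2\,dg_3$$

replace $(g_1,g_2,g_3)$ by $(g_1e^{uP},g_2e^{vQ},g_3e^{-uP})$, which preserves the measure, and average over $(u,v)\in[0,1]^2$. The map $[P,\cdot\,]$ has central values and vanishes on $[\mathfrak g,\mathfrak g]$. Hence

$$g_1e^{uP}g_2e^{vQ}g_3e^{-uP}=g_1g_2e^{vQ}g_3\,\exp\big(u[P,\log g_2+\log g_3]+uv[P,Q]\big).$$

For fixed $g_1,g_2,g_3$, the new integrand thus has the form $\alpha(u)\beta(v)e^{i\theta uv}$ with $\alpha$ and $\beta$ bounded. Here $\alpha$ contains $F_1$ and $F_3$, while $\beta$ contains $F_2$ and $F_4$. By the Cauchy–Schwarz inequality and Plancherel's theorem,

$$\left|\int_0^1\!\!\int_0^1\alpha(u)\beta(v)e^{i\theta uv}\,du\,dv\right|\le\sqrt{2\pi/|\theta|}\;\|\alpha\|_2\|\beta\|_2 .$$

Since $(g_1,g_2,g_3)$ ranges over a fixed compact subset of $H^3$, this proves (3).

Applying (3) to $r$ groups of four factors, we get $\int_H|F_1*\dots*F_{4r}|^2\le C(1+|\xi|)^{-r}$, which is integrable in $\xi$. By Plancherel's theorem, $\mu_1*\dots*\mu_{4r}$ has a square integrable density. □

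PROOF OF THEOREM B. Covering maps preserve absolute continuity in both directions, so we may suppose that $G$ is simply connected. The image of $X$ in $G/[G,G]$ is then $\pi(Z)$, which gives the direct implication. For the converse, write $X_t$ as a product of $K$ independent copies of $X_{t/K}$ and apply Proposition 1. □

2.2. *A category argument.* In the rest of this section $M$ is as in Theorem C, and carries a fixed Riemannian metric. We write $\|\cdot\|$ for the total variation norm and $d_{BL}\le2$ for the bounded Lipschitz distance. The following elementary fact will be used often:

$$\text{if } \mu\ll\lambda \text{ and } \mu_N\to\mu_\infty \text{ weakly, then } \|\mu*\mu_N-\mu*\mu_\infty\|\to0. \tag{4}$$

Let $B_j\subset\mathbb R^m$ be the open ball of center $0$ and radius $2^{-j}$. Let $\mathcal P$ be the compact space of sequences $\rho=(\rho_j)_{j\ge1}$ of probability measures on the closures of the $B_j$, with the product weak topology. Let $\mathcal P_0$ be the subset where each $\rho_j$ is absolutely continuous with compact support in $B_j$. To $\rho\in\mathcal P$ we attach the sum $Z^\rho$ of independent compound Poisson processes of rate one and jump laws $\rho_j$, null jumps being allowed. The corresponding solution of (1) is $X^\rho$.

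A probability on $M$ is called *$(\alpha,\varepsilon)$-concentrated* if it gives mass $>1-\varepsilon$ to a finite union of open balls whose radii satisfy $\sum r_i^\alpha<\varepsilon$. *This is an open property for the weak topology.* Let $O_n$ be the set of $\rho\in\mathcal P$ for which a single such union $U_n$, with $\alpha=1/n$ and $\varepsilon=2^{-n}$, works for the laws of all the $X_t^\rho$, $t\in[0,n]$.

We will write the $\rho_j$ as mixtures of measures $\mu_a$ indexed by *labels*, so that the successive jumps spell a random word. For a word $w=a_1\cdots a_l$, let $P_w^q$ be the law of the point obtained from $q$ by applying $\Phi(z_1,\cdot),\dots,\Phi(z_l,\cdot)$ in this order, where the $z_i$ are independent with laws $\mu_{a_i}$. It depends continuously on the $\mu_a$.

LEMMA 2. (a) *The law of $X^\rho_t$ is weakly continuous in $(t,\rho)$, and $O_n$ is open.*

(b) *If $\rho\in\bigcap_nO_n$, then a single set of Hausdorff dimension zero carries all the $X^\rho_t$.*

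(c) *Suppose that $\rho_j=\delta_0$ for large $j$, and label the jumps of the other indices. Let $\mathcal W$ be a finite set of words which, for each $t\le n$, contains the word spelt up to time $t$ with probability $>1-2^{-n-1}$. If $P^x_w$ is $(1/n,2^{-n-1}/|\mathcal W|)$-concentrated for every $w\in\mathcal W$, then $\rho\in O_n$.*

PROOF. (a) Consider a sequence of jumps of total size at most $R$. Deleting jumps of total size $r$ moves the endpoint by at most $C(R)r$. On $\mathbb R^d$ this is Gronwall's lemma, and on $S\backslash G$ it follows from the boundedness of $\mathrm{Ad}$ on compact sets. The jumps of index $j>J$ before time $t$ have expected total size at most $t2^{-J}$. So they can be neglected in probability as $J\to\infty$, uniformly in $\rho$ and in bounded $t$. Without them, the law of $X^\rho_t$ is a Poisson mixture of laws $P_w^x$, which is continuous. Finally, $\mathbb P[X^\rho_t\in U_n]$ is lower semicontinuous in $(t,\rho)$ and $[0,n]$ is compact, so $O_n$ is open.

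(b) The set $\limsup U_n$ has zero $\alpha$-dimensional Hausdorff measure for every $\alpha>0$. It carries each $X^\rho_t$ by the Borel–Cantelli lemma.

(c) Take the union of the families of balls attached to the words of $\mathcal W$. □

2.3. *Proof of Theorem* C. Set $k=d+1$ and $T_q(z)=\ker D_z\Phi(z,q)$. By Assumption H and analyticity, for every $q\in M$ and every proper subspace $W$ of $\mathbb R^m$,

$$D_z\Phi(z,q)\text{ is onto and }T_q(z)\not\subset W\quad\text{for almost every }z. \tag{5}$$

The idea is to put the jumps on level sets of $\Phi(\cdot,q)$. Motion along these sets is invisible to a solution sitting at $q$, but by (5) it still smooths $Z$.

A *system* is a finite family of probability measures $\mu_a$, each with compact support in a prescribed open ball, and each of one of two kinds.

- The label $a$ is *free* if $\mu_a\ll\lambda$. We then set $T_a\equiv\mathbb R^m$.
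- It is *frozen at $q$* if $\mu_a$ is a finite mixture of measures, each absolutely continuous on the regular part of a level set of $\Phi(\cdot,q)$. We then set $T_a=T_q$.

The system is *transverse* if, for all $r\geq1$ and all distinct labels $a_1,\dots,a_r$,

$$\dim\big(T_{a_1}(z_1)+\dots+T_{a_r}(z_r)\big)\ge\min(m,\,m-d+r-1) \tag{6}$$

almost surely under $\mu_{a_1}\otimes\dots\otimes\mu_{a_r}$. For $r=k$, this says that addition is almost everywhere a submersion on the product of the manifolds carrying the measures. Hence $\mu_{a_1}*\dots*\mu_{a_k}\ll\lambda$. The distance between two systems with the same labels is

$$\max_a d_{BL}(\mu_a,\mu'_a)+\max_{a_1,\dots,a_k\text{ distinct}}\|\mu_{a_1}*\dots*\mu_{a_k}-\mu'_{a_1}*\dots*\mu'_{a_k}\|.$$

LEMMA 3. *In a transverse system, any label can be made free, and any free label can be frozen at any given $q\in M$. This can be done by changing only the measure of that label, keeping the system transverse and moving it arbitrarily little.*

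PROOF. To free $a$, convolve $\mu_a$ with the uniform law on a small ball and use (4).

To freeze $a$, disintegrate $\mu_a=\int\kappa_y\,\eta(dy)$ along the map $\Phi(\cdot,q)$. By (5) and the coarea formula, $\eta\ll\lambda$, and $\eta$-almost every $\kappa_y$ is absolutely continuous on the regular part of its level set.

Keep $\mu_a$ for the moment, but replace $T_a$ by $T_q$. Then (6) still holds. Indeed, $T_q(z)$ has dimension $m-d$, and by (5) it almost surely increases the dimension of the sum of the other subspaces, unless that sum is already $\mathbb R^m$. By Fubini's theorem, the system with $\kappa_y$ in place of $\mu_a$ is therefore transverse for $\eta$-almost every $y$.

Now draw $y_1,y_2,\dots$ independently with law $\eta$, and set $\mu_a^N=N^{-1}\sum_{i\le N}\kappa_{y_i}$. Almost surely, these measures give transverse systems and converge weakly to $\mu_a$. If $a,a_2,\dots,a_k$ are distinct, the measures $\kappa_{y_i}*\mu_{a_2}*\dots*\mu_{a_k}$ are i.i.d. elements of $L^1(\mathbb R^m)$ with mean $\mu_a*\mu_{a_2}*\dots*\mu_{a_k}$. The strong law of large numbers in this separable Banach space gives the convergence in total variation. □

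The next lemma is the heart of the construction.

LEMMA 4. *Consider a transverse system, a word $w$ made of distinct free labels, a point $q\in M$ and $\alpha,\varepsilon>0$. By changing only the measures of the letters of $w$, one can obtain an arbitrarily close transverse system in which these letters are free and $P_w^q$ is $(\alpha,\varepsilon)$-concentrated.*

PROOF. We use induction on the length of $w$. For the empty word, $P_w^q=\delta_q$ and there is nothing to do.

Let $w=aw'$, and freeze $a$ at $q$. The first jump now leads to one of finitely many points $y_1,\dots,y_N$, so that $P^q_w$ is a mixture of the $P^{y_i}_{w'}$. Keeping $a$ frozen, apply the induction hypothesis to $(w',y_1)$, then to $(w',y_2)$, and so on, with $\varepsilon/N$ in place of $\varepsilon$. Since concentration is an open property, each change can be taken small enough to preserve what was achieved before. At the end, all the $P^{y_i}_{w'}$ are $(\alpha,\varepsilon/N)$-concentrated, so $P_w^q$ is $(\alpha,\varepsilon)$-concentrated. Finally free $a$, by a change small enough to preserve this. □

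PROOF OF THEOREM C. For $\rho\in\mathcal P$, set $\bar\rho=\sum_j2^{-j}\rho_j$. The distance

$$\mathsf d(\rho,\rho')=\sum_j2^{-j}d_{BL}(\rho_j,\rho'_j)+\|\bar\rho^{*k}-\bar\rho'^{*k}\|$$

is complete, and its topology is finer than the weak one. Let $\mathcal E$ be the closure of $\mathcal P_0$ for $\mathsf d$.

For $\rho\in\mathcal E$ we have $\bar\rho^{*k}\ll\lambda$. Thus $\nu=\sum\rho_j$ has no atom, is infinite, and satisfies $\tilde\nu^{*k}\ll\lambda$. Moreover $Z^\rho_t\ll\lambda$ for $t>0$, because with a probability tending to one as $J\to\infty$, at least $k$ jumps of index $\le J$ occur before $t$. By Lemma 2 and Baire's theorem, it remains to show that every $\rho\in\mathcal P_0$ is a limit of elements of $\mathcal P_0\cap O_n$.

Fix $\varepsilon>0$ and $J$. Introduce labels $(j,l)$ with $j\le J$ and $l\le L$, and set $\mu_{(j,l)}=\rho_j$, so that $\rho_j=L^{-1}\sum_l\mu_{(j,l)}$. This system is transverse, all labels being free. Let $\mathcal W$ be the set of words of at most $K$ distinct labels. If $K$ and then $L$ are large enough, $\mathcal W$ satisfies the first requirement of Lemma 2(c).

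Apply Lemma 4 to the words of $\mathcal W$ one after the other, with $q=x$, each time preserving the previous concentrations. We obtain a system $(\mu'_{(j,l)})$ of free labels, within distance $\varepsilon$ of the initial one, which satisfies the second requirement. Set $\rho'_j=L^{-1}\sum_l\mu'_{(j,l)}$ for $j\le J$. Then $(\rho'_1,\dots,\rho'_J,\delta_0,\delta_0,\dots)\in O_n$. Since $O_n$ is open, we may replace the Dirac masses by uniform laws on small balls and get $\rho'\in\mathcal P_0\cap O_n$.

In the expansion of $\bar\rho^{*k}$ or $\bar\rho'^{*k}$, the terms involving an index $j>J$ have total mass at most $k2^{-J}$. Those with a repeated label have total mass at most $k^2/L$. Hence

$$\mathsf d(\rho,\rho')\le2\varepsilon+2(k+1)2^{-J}+2k^2/L,$$

which can be made arbitrarily small. □

2.4. *Proof of Theorem* A. Theorem B gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that $G$ is not nilpotent. By Engel's theorem, there is $h\in\mathfrak g$ such that $\operatorname{ad}h$ is not nilpotent. Consider the Fitting decomposition $\mathfrak g=\mathfrak s\oplus\mathfrak s'$, in which $\operatorname{ad}h$ is nilpotent on $\mathfrak s$ and invertible on $\mathfrak s'\ne0$. Then $\mathfrak s$ is a subalgebra containing $h$, and

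$$\mathfrak s+[\mathfrak g,\mathfrak s]=\mathfrak g. \tag{7}$$

Since $[h,y]\in\mathfrak s$ forces $y\in\mathfrak s$, the normalizer $S$ of $\mathfrak s$ in $G$ is a closed subgroup with Lie algebra $\mathfrak s$. The manifold $M=S\backslash G$ has positive dimension, and $SX_t$ solves (1) on $M$ with $\Phi(z,q)=q\exp z$.

Let us check Assumption H. The Lie algebra $\mathfrak s_q$ of the stabilizer of $q$ is conjugate to $\mathfrak s$, so it also satisfies (7). By the formula for the differential of the exponential map, for small $z$ the map $D_z\Phi(z,q)$ is onto, with kernel

$$\frac{\operatorname{ad}z}{e^{\operatorname{ad}z}-1}\,\mathfrak s_q=\Big(I-\tfrac12\operatorname{ad}z+O(|z|^2)\Big)\mathfrak s_q .$$

A linear form vanishing on all these kernels vanishes on $\mathfrak s_q+[\mathfrak g,\mathfrak s_q]$, and so it is zero. Thus Assumption H holds.

Theorem C now provides an absolutely continuous $Z$ and a null set of $M$ which carries every $SX_t$. Its preimage in $G$ is Haar negligible, so (iii) fails. □

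2.5. *Proof of Theorem* D. For $u\in\mathbb R^3$, let $\hat u$ be the matrix of $v\mapsto u\times v$, so that $\Phi(z,g)=ge^{\hat z}$. The mechanism is as follows. Integer combinations of many square roots are very finely spread on the line, which smooths each $Z^i$. In a suitable moving frame the square roots disappear, and a product of rotations takes only few values.

Let $D_1,\dots,D_k$, with $k=2^r$, be the divisors of a product of $r$ distinct primes congruent to $1$ modulo $4$. Each $D=D_c$ is a sum of two squares. As rational rotations are dense in $SO(3)$, rational points are dense in the sphere $|u|^2=D$. The set

$$\Theta_D=\{\theta:\ \cos\theta\in\mathbb Q,\ \sin\theta\in\sqrt D\,\mathbb Q\}$$

is dense in $\mathbb R$, because rational points are dense in the ellipse $x^2+Dy^2=1$. If $u\in\mathbb Q^3$, $|u|^2=D$ and $\theta\in\Theta_D$, then the matrix

$$\exp\big(\theta\hat u/\sqrt D\big)=I+\frac{\sin\theta}{\sqrt D}\,\hat u+\frac{1-\cos\theta}{D}\,\hat u^2 \tag{8}$$

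has rational entries.

LEMMA 5. *There is a constant $C$ such that, for all $H\ge1$ and $|h|\le H$, one can find integers $|b_c|\le CH$ with $|h-\sum_cb_c\sqrt{D_c}|\le CH^{1-k}$.*

PROOF. The ring $\Lambda=\bigoplus_c\mathbb Z\sqrt{D_c}$ is a lattice in $\mathbb R^k$ under its $k$ real embeddings. By Minkowski's theorem, it contains some $\xi\neq0$ with $|\xi|\le CH^{1-k}$ whose other conjugates are at most $H$ in absolute value. The elements $\xi\sqrt{D_c}$ of $\Lambda$ form a basis of $\mathbb R^k$. Expand $(h,0,\dots,0)$ in this basis and round the coefficients to integers. This gives $\omega\in\Lambda$ with $|\omega-h|=O(H^{1-k})$ and with all its conjugates $O(H)$. Its coordinates $b_c$ are therefore $O(H)$. □

We now let $\rho$ consist of three sequences $(\rho^i_j)_{j\geq 1}$ of laws on $[-2^{-j},2^{-j}]$, one for each axis. The coordinates of $Z^\rho$ are then independent. The definitions of $\mathcal P_0$ and $O_n$, and Lemma 2, carry over unchanged. We use the complete distance

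$$\sum_{i,j}2^{-j}d_{BL}(\rho^i_j,\rho'^i_j)+\sum_{i,l}2^{-l}\big\|\operatorname{law}(Z^{\rho,i}_{1/l})-\operatorname{law}(Z^{\rho',i}_{1/l})\big\|.$$

On the closure of $\mathcal P_0$, each coordinate has a density at the times $1/l$, hence at all positive times. So once again it suffices to approximate a given $\rho\in\mathcal P_0$ by elements of $\mathcal P_0\cap O_n$. Fix $\varepsilon>0$. Only a finite set of times $\tau=1/l$ needs to be considered.

*Choice of the labels.* By (4), if $J$ is large, deleting the jumps of index $j>J$ changes the laws of the $Z^i_\tau$ by less than $\varepsilon$. We also take $2^{-J}<\varepsilon$ and $e^{-J\tau}<\varepsilon$. Each of the $3J$ remaining measures receives a label, called *coarse*. Choose $B$ such that more than $B$ coarse jumps occur in $[0,n]$ with probability $<2^{-n-2}$. Then choose integers $p$ and $k=2^r$ with

$$(p+1)/n>3B+1,\qquad k\ge18p^3. \tag{9}$$

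The next indices are used for two new kinds of labels, on each axis.

- There is one *fine* label for each $D_c$. It occupies $R_1$ indices, and so has rate $R_1$. Let $E^i_\tau$ be the event that before time $\tau$, the axis $i$ sees a coarse jump and a jump of each of its fine labels. We take $R_1$ so large that $\mathbb P[E^i_\tau]>1-2\varepsilon$.
- There are $R_2$ further indices, each split into $L$ *steering* labels of rate $1/L$.

Call a word in the fine and steering labels *good* if it has the three following properties. Its length is at most $K$. Its steering letters are distinct. Steering letters of all three axes occur before the first fine letter and between any two fine letters.

If $R_2$, and then $K$ and $L$, are large enough, the fine and steering jumps in $[0,n]$ spell a good word with probability $>1-2^{-n-2}$. A prefix of a good word is good. So the set $\mathcal W$ of words obtained by inserting at most $B$ coarse letters into a good word satisfies the first requirement of Lemma 2(c).

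The new labels start with the measure $\delta_0$. Their supports will always stay inside $]-r_0,r_0[$, where $Kr_0\le1/10$ and $r_0\le2^{-j}$ for all indices $j$ in use. A *state* is a choice of measures such that:

- coarse labels are absolutely continuous, with compact support in their open intervals;
- steering labels are Dirac masses;
- each fine label has finite support in its set $\Theta_D$.

Two states are *close* if their measures are weakly close and the laws of the $Z^i_\tau$, restricted to $E^i_\tau$, are close in total variation. By (4), a weakly small change in the fine and steering measures is small in this sense.

LEMMA 6. *Given a state, a good word $w$ and $\varepsilon'>0$, there is an arbitrarily close state in which $P^x_{w'}$ is $(1/n,\varepsilon')$-concentrated for every word $w'$ obtained by inserting at most $B$ coarse letters into $w$.*

PROOF. *Step 1: steering.* Let the $j$th fine letter of $w$ have axis $e_{i(j)}$ and integer $D(j)$. Let $P_j$ be the product of the steering rotations which precede it. Choose one steering letter of each axis between the $(j-1)$th and the $j$th fine letters. As a function of these three values, $P_j$ is a local diffeomorphism, since its partial derivatives are within $1/10$ of $e_1,e_2,e_3$ in a trivialization of the tangent bundle. These values do not affect $P_1,\dots,P_{j-1}$. By successive arbitrarily small changes, we can thus arrange that

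$$P_je_{i(j)}=u_j/\sqrt{D(j)},\qquad u_j\in\mathbb Q^3,$$

for every $j$. If $z_j$ denotes the value of the $j$th fine jump, the product of the rotations along any block of consecutive letters of $w$ is now

$$g\,\prod_j\exp\big(z_j\hat u_j/\sqrt{D(j)}\big)\,g', \tag{10}$$

where $j$ runs over the fine letters of the block, and $g,g'$ are deterministic.

*Step 2: changing the measures.* For a large integer $N$, set $\eta=N^{-k/(2p)}$ and $\delta=\eta^{p+1}=\eta N^{-k/2}$. To each fine jump with integer $D$, add $(\eta/N)a\sqrt D$, where $a$ is uniform on $\{1,\dots,N\}$. Round each coarse jump to the lattice $\eta^2\mathbb Z$ and add $\delta\zeta$, where $\zeta$ is uniform on $[0,1]$. All the added variables are independent. These changes are weakly small as $N\to\infty$.

To see that they are also small in total variation, work on $E^i_\tau$ and condition on the number of jumps of each label. The old value $Y$ of $Z^i_\tau$ is absolutely continuous. The new one is $Y+h+W$, where $h=O(\eta^2)$ is the total rounding error and $W=O(\eta)$ is the sum of the added variables. Note that $W$ is independent of $(Y,h)$. Since $\eta N\le1$, we may apply Lemma 5 to $hN/\eta$ with $H=\sqrt N$. This gives integers $b_c=O(\sqrt N)$ such that

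$$h=\frac\eta N\sum_cb_c\sqrt{D_c}+O\big(\delta N^{-1/2}\big).$$

Now $W$ contains a term $(\eta/N)a\sqrt{D_c}$ for each $c$, and a term $\delta\zeta$. A shift by $h$ therefore changes its law by $O(N^{-1/2})$ in total variation. So the law of $Y+h+W$ is close to that of $Y+W$, which is close to that of $Y$ by (4). Dominated convergence removes the conditioning.

*Step 3: counting.* By (8), the middle product in (10) has become $\prod_j\gamma_j\exp((\eta/N)a_j\hat u_j)$, where the $\gamma_j$ belong to a finite set of rational matrices which does not depend on $N$. Taylor's formula writes it as

$$\sum_{l=0}^p(\eta/N)^lC_l+O(\eta^{p+1}).$$

The nine entries of $C_l$ are rational numbers of size $O(N^l)$, with a common denominator which does not depend on $N$. Hence, by (9), the number of possible values of $(C_0,\dots,C_p)$ is $O(N^{9p^2})=O(\eta^{-1})$.

The word $w'$ consists of at most $B+1$ blocks of $w$ and at most $B$ coarse letters. Up to an error $O(\delta)$, each block takes $O(\eta^{-1})$ values and each coarse rotation takes $O(\eta^{-2})$ values. So $P^x_{w'}$ is carried by $O(\eta^{-3B-1})$ balls of radius $O(\eta^{p+1})$. By (9), it is $(1/n,\varepsilon')$-concentrated when $N$ is large.

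Finally, move the finitely many atoms of each fine measure slightly, so that they lie in $\Theta_D$ again. This gives a state and preserves concentration. □

PROOF OF THEOREM D. Apply Lemma 6 to all good words in turn, with $\varepsilon'=2^{-n-1}/|\mathcal W|$, each time preserving the previous concentrations. By Lemma 2(c), the resulting sequence belongs to $O_n$. Smooth the fine and steering measures slightly, and give the unused indices uniform laws on very small intervals. The new sequence $\rho'$ lies in $\mathcal P_0\cap O_n$.

For $j\le J$, its measures are weakly close to those of $\rho$. On $E^i_\tau$, the total change in the law of $Z^i_\tau$ since the choice of the labels is as small as we wish. Since $\mathbb P[E^i_\tau]>1-2\varepsilon$, the distance from $\rho$ to $\rho'$ is $O(\varepsilon)$, apart from the contribution of the neglected times $1/l$, which is arbitrarily small. We conclude by Baire's theorem and Lemma 2. □

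**3. Extension to some other equations.** We first allow a drift and a degenerate noise. The following statement is a Hörmander theorem with no quantitative assumption on $\nu$.

COROLLARY 1. *Let $V_0,\dots,V_m$ be smooth complete vector fields on a manifold $M$ which generate a nilpotent Lie algebra. Suppose that the ideal generated by $V_1,\dots,V_m$ spans the tangent space at $x$. If $Z$ is absolutely continuous, then so is the solution of*

$$dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\diamond dZ_t^i,\qquad X_0=x.$$

The assumption on $Z$ cannot be weakened, as the case $X=Z$ shows.

PROOF. By Palais' theorem [14], a finite-dimensional Lie algebra generated by complete vector fields integrates to an action of the associated simply connected group. Hence a free nilpotent group $G$, whose Lie algebra has generators $e_0,\dots,e_m$, acts on the right on $M$, with $e_i$ inducing $V_i$. We have $X_t=x\cdot Y_t$, where $Y$ solves (2) with the noise $te_0+\sum Z_t^ie_i$. Let $G_0$ be the normal subgroup whose Lie algebra is the ideal generated by $e_1,\dots,e_m$. Then $Y'_t=Y_te^{-te_0}$ belongs to $G_0$.

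Let $E$ be an independent exponential time. The image of $Y_E$ in $G/[G,G]$ is $(E,Z_E)$, which has a density. By Proposition 1, $Y_\Gamma\ll\lambda$ when $\Gamma$ is a sum of $K$ independent exponential times. Thus $(\Gamma,Y'_\Gamma)$ has a density on $\mathbb R\times G_0$, and $Y'_t$ has a density on $G_0$ for almost every $t>0$. For $u<t$, the variable $Y'_t$ is the product of $Y'_u$ and of an independent element of $G_0$. So $Y'_t$ has a density for every $t>0$.

The map $g\mapsto x\cdot g$ from $G_0$ to $M$ is a submersion at the identity by assumption, and hence everywhere by equivariance. Therefore $X_t=(x\cdot Y'_t)\cdot e^{te_0}\ll\lambda$. □

We next return to the real line. The following result shows that the restriction to a single coefficient in Section 3 of [13] is essential.

COROLLARY 2. *Let $\sigma_1,\dots,\sigma_m$ be analytic Lipschitz functions on $\mathbb R$ without a common zero, and consider $dX_t=\sum\sigma_i(X_t)\diamond dZ^i_t$ with $X_0=x$. If the $\sigma_i$ are all multiples of one function, then $X$ is absolutely continuous whenever $Z$ is. Otherwise, the conclusion of Theorem* C *holds, with $\tilde\nu*\tilde\nu\ll\lambda$.*

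PROOF. In the first case, $X_t$ is the image of a nonzero linear function of $Z_t$ under a diffeomorphism, as in Proposition 3 of [13].

Set $\sigma=(\sigma_1,\dots,\sigma_m)$, and suppose that Assumption H fails for some $q$ and $\ell$. Then $\Phi(\cdot,q)$ is constant along $\ker\ell$. Choose $z$ with $z\cdot\sigma(q)>0$, and set $y=\Phi(z,q)>q$. For $v\in\ker\ell$ and small $s$, we have

$$\int_q^y\frac{du}{(z+sv)\cdot\sigma(u)}=1.$$

Differentiating twice at $s=0$ gives $\int_q^y(v\cdot\sigma)^2(z\cdot\sigma)^{-3}\,du=0$. Since $z\cdot\sigma>0$ on $[q,y]$, the function $v\cdot\sigma$ vanishes on this interval, hence everywhere. So $\sigma$ takes its values in a fixed line, and we are in the first case. □

Lastly, the obstruction of Theorem C is not caused by the Marcus integral.

PROPOSITION 7. *Let $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be analytic, Lipschitz and everywhere of rank $d$. Suppose that the kernels of the matrices $\sigma(q)$ span $\mathbb R^m$. Then the conclusion of Theorem* C *holds for the Itô equation $dX_t=\sigma(X_{t-})\,dZ_t$. In particular, it holds for $dX_t=X_{t-}\,dZ^1_t+dZ^2_t$.*

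PROOF. Take $\Phi(z,q)=q+\sigma(q)z$. Lemma 2 is unchanged, and $T_q=\ker\sigma(q)$ does not depend on $z$. Given a system, call $q$ *admissible* if $T_q$ lies in none of the finitely many proper subspaces obtained by summing the $T_a$ over a set of frozen labels. The proof of Lemma 3 allows us to freeze a label at any admissible point.

Every point is admissible when no label is frozen. In any case, almost every point is admissible, by analyticity and the spanning assumption. In Lemma 4, suppose that $q$ is admissible. The points $y_i$ are drawn from an absolutely continuous law, and the subspaces of the new system do not depend on them. So they can be taken admissible for that system, and the induction goes through. The end of the proof of Theorem C applies Lemma 4 only to systems in which all labels are free, and it is unchanged. □

FINAL REMARKS. (a) Theorem B reduces the problem on nilpotent groups to the absolute continuity of a Euclidean Lévy process. It does not solve the latter, for which no workable necessary and sufficient condition on $\nu$ is known. The proof shows that $\pi(Z_t)\ll\lambda$ implies $X_{Kt}\ll\lambda$, where $K$ depends only on $G$. We do not know the best value of $K$.

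(b) The processes in Theorems C and D have finite variation and no drift. The absence of a drift matters, since a drift which does not commute with the jumps can have a regularizing effect [10, 13, 18]. In the other direction, Corollary 1 only covers drifts which belong to the nilpotent algebra.

(c) Theorem A concerns all Lévy processes in $\mathfrak g$. For noises with independent coordinates, Theorem B still applies, and Theorem D shows that some restriction on $G$ remains necessary. We do not know whether densities are then inherited on every solvable group.

## References

[1] Bénard, T. and Breuillard, E. (2023). Local limit theorems for random walks on nilpotent Lie groups. arXiv:2304.14551.

[2] Bichteler, K., Gravereaux, J.-B. and Jacod, J. (1987). *Malliavin Calculus for Processes with Jumps*. Gordon and Breach, New York.

[3] Bouleau, N. and Denis, L. (2009). Application of the lent particle method to Poisson driven SDE's. arXiv:0904.3613.

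[4] Diaconis, P. and Hough, R. (2015). Random walk on unipotent matrix groups. arXiv:1512.06304.

[5] Estrade, A. (1992). Exponentielle stochastique et intégrale multiplicative discontinues. *Ann. Inst. H. Poincaré Probab. Statist.* **28** 107–129.

[6] Federer, H. (1969). *Geometric Measure Theory*. Springer, Berlin. (For the coarea formula and the zero sets of analytic functions.)

[7] Hough, R. (2018). The local limit theorem on nilpotent Lie groups. arXiv:1801.02530.

[8] Ishikawa, Y. and Kunita, H. (2006). Malliavin calculus on the Wiener–Poisson space and its application to canonical SDE with jumps. *Stochastic Process. Appl.* **116** 1743–1769.

[9] Körner, T. W. (2008). On a theorem of Saeki concerning convolution squares of singular measures. *Bull. Soc. Math. France* **136** 439–464.

[10] Kulik, A. M. (2006). Stochastic calculus of variations for general Lévy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.

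[11] Kunita, H. (2013). Nondegenerate SDE's with jumps and their hypoelliptic properties. *J. Math. Soc. Japan* **65** 993–1035.

[12] Kurtz, T. G., Pardoux, É. and Protter, P. (1995). Stratonovich stochastic differential equations driven by general semimartingales. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 351–377.

[13] Nourdin, I. and Simon, T. (2006). On the absolute continuity of Lévy processes with drift. *Ann. Probab.* **34** 1035–1051.

[14] Palais, R. S. (1957). A global formulation of the Lie theory of transformation groups. *Mem. Amer. Math. Soc.* **22**.

[15] Picard, J. (1996). On the existence of smooth densities for jump processes. *Probab. Theory Related Fields* **105** 481–511.

[16] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[17] Siebert, E. (1982). Absolute continuity, singularity, and supports of Gauss semigroups on a Lie group. *Monatsh. Math.* **93** 239–253.

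[18] Simon, T. (2009). On the absolute continuity of multidimensional Ornstein–Uhlenbeck processes. arXiv:0908.3736.
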